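\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\ann}{ann}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Cluster tilting modules for surface algebras]{Cluster tilting modules for surface algebras and Jacobian algebras with maximal green sequences}
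\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Cluster tilting modules were introduced by Iyama \cite{Iy} as the starting point of higher Auslander--Reiten theory. Self-injective algebras seldom have them: Erdmann and Holm \cite{EH} showed that if one exists, then all modules have complexity at most one. It is therefore natural to look for them among periodic algebras. The main family of tame symmetric periodic algebras is formed by the weighted surface algebras of Erdmann and Skowro\'nski \cite{ES}, and it is an open problem which of these have a cluster tilting module. B\"ohmler and Marczinzik \cite{BM} found one for a block with quaternion defect group. Erdmann \cite{Er} constructed a candidate whenever the Gabriel quiver is bipartite, and showed that this candidate is cluster tilting only for the triangular and spherical algebras. To our knowledge, no example was known on a surface of positive genus.

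In this paper we show that such modules exist in every genus, as a consequence of a general theorem. Let $A$ be a finite-dimensional Jacobian algebra of a nondegenerate quiver with potential. We prove that \emph{if the quiver has a maximal green sequence, then the category of Cohen--Macaulay $A$-modules has a $3$-cluster tilting module} (Theorems \ref{green} and \ref{jacobian}). It follows that the Jacobian algebra of any triangulation of a closed surface with at least two punctures (at least six for the sphere) has a $3$-cluster tilting module (Theorem \ref{surface}). We obtain the same conclusion for centrally extended preprojective algebras of ADE quivers (Theorem \ref{central}).

Our result does not classify all weighted surface algebras with a cluster tilting module. It concerns weights equal to one, it leaves out the once-punctured closed surfaces, and we do not claim that the conditions we give are necessary.

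The closest earlier result is due to Iyama and Oppermann \cite{IO}. They construct a $3$-cluster tilting Cohen--Macaulay module for a finite-dimensional $3$-preprojective algebra of an algebra of global dimension two. For Jacobian algebras, this is the case in which the potential has a suitable cut, and the grading defined by the cut is essential in their argument. The constructions of \cite{DI,CDIM} also use gradings, through repetitive categories. We use no grading; the potentials of our closed surfaces have no cut. Our construction may be seen as an analogue, one dimension higher, of the $2$-cluster tilting modules attached to preprojective algebras and reduced words in \cite{GLS,BIRS}. Its inductive step is an instance of the Calabi--Yau reduction of Iyama and Yoshino \cite{IY}. The new point is that, for a suitable brick, the reduced category is again the Cohen--Macaulay category of a quotient algebra, so that the process can be repeated and terminates.

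The paper is organized as follows. Section 2 collects definitions and the known results we use. In Section 3 we prove the reduction theorem. In Section 4 we iterate it to construct cluster tilting modules. Section 5 contains the applications.

\section{Preliminaries}
\subsection{Cohen--Macaulay modules}
Algebras are finite-dimensional over an algebraically closed field $K$, and we allow the zero algebra. Modules are finite-dimensional left modules, and $D=\Hom_K(-,K)$. We write $\add M$ for the category of summands of finite direct sums of copies of $M$, and $|M|$ for the number of isomorphism classes of indecomposable summands of $M$. A module $L$ is a \emph{brick} if $\End(L)=K$, and it is \emph{rigid} if $\Ext^1(L,L)=0$.

An algebra $B$ is \emph{$g$-Gorenstein} if $B$ has injective dimension at most $g$ on both sides. For such an algebra we put
\[
\CM B=\{X\in\md B\mid \Ext^i_B(X,B)=0\text{ for all }i>0\}.
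\]
If $B$ is self-injective, then $\CM B=\md B$. We use the following standard facts \cite{AR}. Every $X\in\CM B$ embeds in a free module with cokernel in $\CM B$. The functor $X\mapsto X^*=\Hom_B(X,B)$ is an exact duality between $\CM B$ and $\CM B^{op}$, and $\Ext^i_B(X,Y)\cong\Ext^i_{B^{op}}(Y^*,X^*)$.

\begin{lemma}\label{kernel}
If $B$ is $2$-Gorenstein, then the kernel of any homomorphism between modules in $\CM B$ lies in $\CM B$.
\end{lemma}
\begin{proof}
If $N$ is the kernel and $C$ the cokernel, then dimension shifting gives $\Ext^i_B(N,B)\cong\Ext^{i+2}_B(C,B)=0$ for $i>0$.
\end{proof}

\subsection{The Calabi--Yau condition and cluster tilting}
A $1$-Gorenstein algebra $A$ is \emph{stably $3$-Calabi--Yau} if there are functorial isomorphisms $\Ext^1_A(X,Y)\cong D\Ext^2_A(Y,X)$ for $X,Y\in\CM A$. Finite-dimensional Jacobian algebras are $1$-Gorenstein and stably $3$-Calabi--Yau \cite{Am,KR}. So is any symmetric algebra with $\Omega^4\cong\mathrm{id}$ on its stable category, because then
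\[
\Ext^1(X,Y)\cong D\underline{\Hom}(Y,\Omega^2X)\cong D\underline{\Hom}(Y,\Omega^{-2}X)\cong D\Ext^2(Y,X).
\]
Our induction takes place in a larger class.

\begin{definition}
Let $\cC$ be the class of $2$-Gorenstein algebras $B$ such that
\begin{equation}\label{CY}
\dim\Ext^1_B(X,Y)=\dim\Ext^2_B(Y,X)\quad\text{for all }X,Y\in\CM B.
\end{equation}
\end{definition}
By the duality $(-)^*$, the class $\cC$ is closed under passing to opposite algebras.

\begin{definition}
A module $M\in\CM B$ is \emph{$d$-cluster tilting} in $\CM B$ if
\begin{align*}
\add M&=\{X\in\CM B\mid\Ext^i_B(M,X)=0\text{ for }0<i<d\}\\
&=\{X\in\CM B\mid\Ext^i_B(X,M)=0\text{ for }0<i<d\}.
\end{align*}
\end{definition}
For self-injective $B$ this is the usual notion of a $d$-cluster tilting module. For $B\in\cC$ and $d=3$, the two sets on the right coincide by (\ref{CY}). The value $d=3$ is the only one that has to be considered:

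\begin{proposition}\label{onlythree}
Let $B\in\cC$, and suppose that $\CM B$ contains a non-projective module. If $\CM B$ has a $d$-cluster tilting module with $d\geq2$, then $d=3$.
\end{proposition}
\begin{proof}
Let $M$ be such a module. It is not projective, since otherwise $\add M=\CM B$ would consist of projectives. Hence $\Ext^1(M,\Omega M)\neq0$. By (\ref{CY}), $\Ext^3(M,M)=\Ext^2(\Omega M,M)\neq0$, so $d\leq3$. If $d=2$, then (\ref{CY}) gives $\Ext^1(\Omega M,M)=\Ext^2(M,M)=0$. Then $\Omega M\in\add M$, which contradicts $\Ext^1(M,\Omega M)\neq0$.
\end{proof}

\subsection{Green sequences}\label{torsion}
\begin{definition}
A \emph{rigid green sequence} for an algebra $A$ is a finite sequence of torsion pairs $(\cT_k,\cF_k)$ in $\md A$ with
\[
0=\cT_0\subset\cT_1\subset\dots\subset\cT_N=\md A,\qquad \cT_k\cap\cF_{k-1}=\add L_k,
\]
where $L_1,\dots,L_N$ are rigid bricks.
\end{definition}
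Applying $D$ and reversing the order, we see that $A$ has such a sequence if and only if $A^{op}$ does.

Let $\tau$ be the Auslander--Reiten translation. A module $T$ is \emph{$\tau$-rigid} if $\Hom(T,\tau T)=0$, and \emph{$\tau^-$-rigid} if $\Hom(\tau^-T,T)=0$. Let $\Sub T$ be the category of submodules of modules in $\add T$. We need the following results. Tilting and cotilting modules are the classical ones, of projective (respectively injective) dimension at most one.

\begin{enumerate}
\item[(T1)] A functorially finite torsion-free class $\cF\subset\md A$ has the form $\Sub T$, where $T$ is the sum of the indecomposable Ext-injective objects of $\cF$. The module $T$ is $\tau^-$-rigid, and it is a cotilting module over $B=A/\ann\cF=A/\ann T$. In particular $|T|=|B|$. (This is the dual of \cite[Sections 1 and 2]{AIR}.)
\item[(T2)] In the situation of (T1), let $\cF'$ be a maximal proper torsion-free subclass of $\cF$. Then $\cF'$ is functorially finite, and $T=X\oplus U$ with $X$ indecomposable and $\cF'=\Sub U$. (This is the dual of \cite[Theorem 3.1]{DIJ} together with the description of mutation in \cite[Section 2]{AIR}.)
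\item[(T3)] A $\tau$-rigid module $T$ is a partial tilting module over $A/\ann T$ \cite[Section 1]{AIR}.
\item[(T4)] If $A$ is $1$-Gorenstein and stably $3$-Calabi--Yau, then
\[
\dim\Hom_A(T,\tau T)=\dim\Hom_A(\tau^-T,T)
\]
for every module $T$ \cite[Sections 1.3 and 2.3]{BHS}. For Jacobian algebras this goes back to \cite{DWZ}.
\end{enumerate}
We use (T4) only to know that $\tau^-$-rigid modules are $\tau$-rigid.

\section{Reduction by a rigid brick}
\subsection{The functor $q$}
\begin{definition}
Let $B\in\cC$. A \emph{reducing pair} $(L,I)$ for $B$ consists of a rigid brick $L\in\CM B$ and a nonzero two-sided ideal $I\subset B$ such that $I\in\add L$ as a left module and $\Hom_B(L,B/I)=0$.
\end{definition}
Throughout this section we fix a reducing pair and write $\bar B=B/I$. Unless indicated otherwise, $\Hom$ and $\Ext$ are taken over $B$. By (\ref{CY}) we have $\Ext^2(L,L)=0$. Since also $\Ext^1(L,B)=0$, the sequence $0\to I\to B\to\bar B\to0$ gives
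\begin{equation}\label{LBbar}
\Hom(L,\bar B)=\Ext^1(L,\bar B)=0.
\end{equation}

For $Z\in\CM B$, let $tZ$ be the image of the evaluation map
\[
L\otimes_K\Hom(L,Z)\to Z,
\]
and put $qZ=Z/tZ$. Both $t$ and $q$ are additive functors.

\begin{lemma}\label{q}
Let $Z\in\CM B$.
\begin{enumerate}
\item[(a)] The evaluation map is injective, so $tZ\in\add L$. We have $qB=\bar B$ and $qL=0$.
\item[(b)] We have $\Hom(L,qZ)=0$, and $qZ$ is a $\bar B$-module.
\item[(c)] The functor $q$ preserves the exactness of any sequence $0\to Z\to Z'\to Z''\to0$ in $\CM B$ with $\Ext^1(L,Z)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\Hom(L,B)=\Hom(L,I)$, $I\in\add L$ and $\End(L)=K$. So for $Z=B$ the evaluation map is an isomorphism onto $I$. Injectivity passes to submodules of free modules, hence to all of $\CM B$.

(b) The map $\Hom(L,tZ)\to\Hom(L,Z)$ is bijective and $\Ext^1(L,tZ)=0$, so $\Hom(L,qZ)=0$. For $z\in qZ$, the submodule $Iz$ is a quotient of $I\in\add L$, and therefore vanishes.

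(c) The functor $\Hom(L,-)$ is exact on this sequence. By (a), so is $t$, and hence so is $q$.
\end{proof}

\subsection{The quotient algebra is $2$-Gorenstein}
The following lemma lifts second syzygies from $\bar B$ to $B$.

\begin{lemma}\label{lift}
Let $\bar f:\bar P^0\to\bar P^1$ be a map of free $\bar B$-modules with kernel $Y$ and image $C$. There is a module $Z\in\CM B$ such that
\[
qZ\cong Y,\qquad\Ext^1(L,Z)=0,\qquad\Ext^2(L,Z)\cong\Ext^1(L,C).
\]
\end{lemma}
\begin{proof}
Write $\bar P^i=P^i/IP^i$ with $P^i$ free over $B$, and lift $\bar f$ to $f:P^0\to P^1$. Let $Z=f^{-1}(IP^1)$. Then $Z$ is isomorphic to the kernel of the map $P^0\oplus IP^1\to P^1$, $(x,y)\mapsto f(x)-y$, so $Z\in\CM B$ by Lemma \ref{kernel}. There are exact sequences
\[
0\to IP^0\to Z\to Y\to0,\qquad 0\to Z\to P^0\to C\to0.
\]
As $Y$ and $C$ are submodules of free $\bar B$-modules, $\Hom(L,Y)=\Hom(L,C)=0$. The first sequence now shows that $tZ=IP^0$, so $qZ\cong Y$. The second gives the statements on $\Ext$, because $\Ext^i(L,P^0)=0$ for $i>0$.
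\end{proof}

\begin{proposition}\label{gorenstein}
The algebra $\bar B$ is $2$-Gorenstein.
\end{proposition}
\begin{proof}
Let $N$ be a $\bar B$-module. Write it as the cokernel of a map $\bar f$ of free modules, and take $Y$ and $Z$ as in Lemma \ref{lift}. By (\ref{CY}), $\Ext^2(Z,L)=0$. Thus both outer terms of the exact sequence
\[
\Ext^1(Z,B)\to\Ext^1(Z,\bar B)\to\Ext^2(Z,I)
\]
vanish, and $\Ext^1(Z,\bar B)=0$. Since $\Hom(tZ,\bar B)=0$, we obtain
\[
\Ext^3_{\bar B}(N,\bar B)\cong\Ext^1_{\bar B}(Y,\bar B)\hookrightarrow\Ext^1(Y,\bar B)\hookrightarrow\Ext^1(Z,\bar B)=0.
\]
So the left module $\bar B$ has injective dimension at most two.

For the other side it is enough to show that $(L^*,I)$ is a reducing pair for $B^{op}$. By duality, $L^*$ is a rigid brick in $\CM B^{op}$. The evaluation isomorphism $L\otimes_KL^*\to I$ is a map of bimodules, so $I\cong(L^*)^{\dim L}$ as a right module. Therefore
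\[
\dim\Hom_{B^{op}}(L^*,I)=\dim L=\dim L^{**}=\dim\Hom_{B^{op}}(L^*,B).
\]
Together with $\Ext^1_{B^{op}}(L^*,I)=0$, this gives $\Hom_{B^{op}}(L^*,\bar B)=0$.
\end{proof}

\subsection{The reduction theorem}
We define
\[
\cZ=\{Z\in\CM B\mid\Ext^1(L,Z)=\Ext^2(L,Z)=0\}.
\]
By (\ref{CY}), a module $Z\in\CM B$ lies in $\cZ$ if and only if $\Ext^1(Z,L)=\Ext^2(Z,L)=0$. The category $\cZ$ contains $\add(B\oplus L)$ and is closed under summands. By Lemma \ref{q}(c), $q$ is exact on short exact sequences in $\cZ$.

\begin{lemma}\label{syzygy}
For every $Z\in\cZ$ there are exact sequences
\[
0\to Z_1\to W\to Z\to0,\qquad0\to Z\to W'\to Z_{-1}\to0
\]
with $W,W'\in\add(B\oplus L)$ and $Z_1,Z_{-1}\in\cZ$.
\end{lemma}
\begin{proof}
Let $W\to Z$ be a right $\add(B\oplus L)$-approximation. It is surjective, and its kernel $Z_1$ lies in $\CM B$. The map $\Hom(L,W)\to\Hom(L,Z)$ is onto and $\Ext^1(L,W)=0$, so $\Ext^1(L,Z_1)=0$. The space $\Ext^2(L,Z_1)$ lies between $\Ext^1(L,Z)=0$ and $\Ext^2(L,W)=0$. Hence $Z_1\in\cZ$.

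Let $Z\to W'$ be a left $\add(B\oplus L)$-approximation. It is injective because $Z$ embeds in a free module. Let $Z_{-1}$ be its cokernel. The approximation property and $\Ext^1(W',B\oplus L)=0$ give $\Ext^1(Z_{-1},B\oplus L)=0$. The long exact sequences then show that $\Ext^i(Z_{-1},B)=0$ for $i\geq2$ and that $\Ext^2(Z_{-1},L)=0$. Hence $Z_{-1}\in\cZ$.
\end{proof}

Let $\cZ/[L]$ be the quotient of $\cZ$ by the maps that factor through $\add L$.

\begin{theorem}\label{reduction}
The algebra $\bar B$ belongs to $\cC$. The functor $q$ induces an equivalence $\cZ/[L]\to\CM\bar B$, and for $Z,Z'\in\cZ$ we have
\begin{equation}\label{ext}
\Ext^i_B(Z,Z')\cong\Ext^i_{\bar B}(qZ,qZ')\qquad(i=1,2).
\end{equation}
\end{theorem}
\begin{proof}
\underline{The functor $q$ maps $\cZ$ to $\CM\bar B$.} Use the second sequence of Lemma \ref{syzygy} for $Z$ and then for $Z_{-1}$, and apply $q$. This exhibits $qZ$ as the kernel of a map between projective $\bar B$-modules. By Proposition \ref{gorenstein} and Lemma \ref{kernel}, $qZ\in\CM\bar B$.

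\underline{It is dense.} Let $Y\in\CM\bar B$. Choose exact sequences
\[
0\to Y\to\bar P^0\to C\to0,\qquad0\to C\to\bar P^1\to C'\to0
\]
in $\CM\bar B$ with $\bar P^0,\bar P^1$ free. The module $C'$ embeds in a free $\bar B$-module, so (\ref{LBbar}) gives $\Hom(L,C')=0$ and $\Ext^1(L,\bar P^1)=0$. Therefore $\Ext^1(L,C)=0$. The module $Z$ of Lemma \ref{lift} then lies in $\cZ$, and $qZ\cong Y$.

\underline{It is fully faithful on $\cZ/[L]$.} Let $Z,Z'\in\cZ$. By Lemma \ref{q}(b),
\begin{equation}\label{adjoint}
\Hom(X,qZ')=\Hom_{\bar B}(qX,qZ')\quad\text{for all }X\in\CM B.
\end{equation}
Since $\Ext^1(Z,tZ')=0$, the sequence
\[
0\to\Hom(Z,tZ')\to\Hom(Z,Z')\to\Hom_{\bar B}(qZ,qZ')\to0
\]
is exact. A map $Z\to Z'$ has image in $tZ'$ exactly when it factors through $\add L$. This proves the equivalence.

\underline{It preserves $\Ext^1$ and $\Ext^2$.} We have $\Ext^1(Z,tZ')=\Ext^2(Z,tZ')=0$, so $\Ext^1(Z,Z')\cong\Ext^1(Z,qZ')$. Also $\Ext^1(L,qZ')=0$, since this space lies between $\Ext^1(L,Z')=0$ and $\Ext^2(L,tZ')=0$. Take $0\to Z_1\to W\to Z\to0$ as in Lemma \ref{syzygy}. Then $\Ext^1(W,qZ')=0$, and so
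\[
\Ext^1(Z,qZ')\cong\operatorname{coker}\bigl(\Hom(W,qZ')\to\Hom(Z_1,qZ')\bigr).
\]
The sequence $0\to qZ_1\to qW\to qZ\to0$ is exact and $qW$ is projective over $\bar B$. By (\ref{adjoint}), the cokernel above is therefore $\Ext^1_{\bar B}(qZ,qZ')$. This proves (\ref{ext}) for $i=1$. As $\Ext^1(W,Z')=\Ext^2(W,Z')=0$, it follows that
\[
\Ext^2(Z,Z')\cong\Ext^1(Z_1,Z')\cong\Ext^1_{\bar B}(qZ_1,qZ')\cong\Ext^2_{\bar B}(qZ,qZ').
\]

Finally, density and (\ref{ext}) transfer condition (\ref{CY}) from $B$ to $\bar B$. With Proposition \ref{gorenstein}, this gives $\bar B\in\cC$.
\end{proof}

\begin{corollary}\label{step}
If $\CM\bar B$ has a $3$-cluster tilting module $\bar M$, then $\CM B$ has a $3$-cluster tilting module $M$ with $|M|=|\bar M|+1$.
\end{corollary}
\begin{proof}
By the theorem, $q$ gives a bijection between the isomorphism classes of indecomposables in $\cZ$ other than $L$ and those of indecomposables in $\CM\bar B$. Let $M$ be the direct sum of $L$ and the modules that correspond to the indecomposable summands of $\bar M$. By (\ref{ext}), $\Ext^1(M,M)=\Ext^2(M,M)=0$.

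Now let $X\in\CM B$ satisfy $\Ext^1(M,X)=\Ext^2(M,X)=0$. Since $L$ is a summand of $M$, we have $X\in\cZ$. By (\ref{ext}), $qX\in\add\bar M$. Hence every indecomposable summand of $X$ is a summand of $M$.
\end{proof}

\section{Existence of cluster tilting modules}
\subsection{Algebras with a rigid green sequence}
Let $A$ be $1$-Gorenstein and stably $3$-Calabi--Yau, and fix a rigid green sequence $(\cT_k,\cF_k)$ with bricks $L_1,\dots,L_N$. Let $I_k$ be the torsion submodule of ${}_AA$ with respect to $(\cT_k,\cF_k)$, and put $B_k=A/I_k$. Every map from $A$ to a module in $\cF_k$ kills $I_k$, and $B_k\in\cF_k$. Thus $I_k=\ann\cF_k$, and we have a chain of two-sided ideals
\[
0=I_0\subset I_1\subset\dots\subset I_N=A.
\]

\begin{lemma}\label{brickCM}
If $I_k\neq I_{k-1}$, then $\Ext^i_{B_{k-1}}(L_k,B_{k-1})=0$ for all $i>0$.
\end{lemma}
\begin{proof}
We first check that each $\cF_j$ is a maximal proper torsion-free subclass of $\cF_{j-1}$. The $\cT_j$-torsion submodule of any module in $\cF_{j-1}$ lies in $\cT_j\cap\cF_{j-1}=\add L_j$. So a torsion-free class $\cF$ with $\cF_j\subsetneq\cF\subset\cF_{j-1}$ contains $L_j$. Being closed under extensions, it then equals $\cF_{j-1}$. Starting from $\cF_0=\md A$, we conclude from (T2) that all $\cF_j$ are functorially finite.

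Write $B=B_{k-1}$ and $L=L_k$. By (T1) and (T2),
\[
\cF_{k-1}=\Sub T,\qquad T=X\oplus U,\qquad U\in\cF_k,
\]
where $X$ is indecomposable and $T$ is a cotilting $B$-module. Since $L\in\Sub T$, we have $\Ext^i_B(L,T)=0$ for all $i>0$. Since $L\in\cT_k$, we have $\Hom(L,U)=0$.

By (T1) and (T4), $T$ is a $\tau$-rigid $A$-module. By (T3) it is a partial tilting $B$-module, and it is tilting because $|T|=|B|$. So there is an exact sequence
\[
0\to B\stackrel{f}{\to}T^0\stackrel{g}{\to}T^1\to0,\qquad T^0,T^1\in\add T,
\]
which we choose with $g$ in the radical of $\md B$.

We recall why $T^0$ and $T^1$ have no common indecomposable summand. Let $h:T^0\to T^1$ be any map. As $B$ is projective, $hf=gu$ for some $u:B\to T^0$. As $\Ext^1_B(T^1,T^0)=0$, we have $u=sf$ for some $s\in\End(T^0)$. Then $(h-gs)f=0$, so $h=gs+s'g$ for some $s'\in\End(T^1)$. Thus $h$ lies in the radical.

The module $I_k/I_{k-1}$ is the $\cT_k$-torsion submodule of $B$, so it lies in $\add L$. It is nonzero by assumption, so $\Hom(L,B)\neq0$ and hence $\Hom(L,T^0)\neq0$. Therefore $X$ is a summand of $T^0$. It follows that $T^1\in\add U$, and $\Hom(L,T^1)=0$. Applying $\Hom_B(L,-)$ to the sequence above now gives the lemma.
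\end{proof}

\begin{theorem}\label{green}
Let $A$ be a $1$-Gorenstein, stably $3$-Calabi--Yau algebra with a rigid green sequence. Then $\CM A$ has a $3$-cluster tilting module $M$, with
\[
|M|=\#\{k\mid I_k\neq I_{k-1}\}.
\]
\end{theorem}
\begin{proof}
We show by induction that $B_k\in\cC$ for all $k$. This holds for $B_0=A$. Assume that $B_{k-1}\in\cC$ and $I_k\neq I_{k-1}$. By Lemma \ref{brickCM}, $L_k\in\CM B_{k-1}$. It is a rigid brick over $A$, hence also over $B_{k-1}$. We saw that $I_k/I_{k-1}\in\add L_k$. Moreover $\Hom(L_k,B_k)=0$, since $L_k\in\cT_k$ and $B_k\in\cF_k$. So $(L_k,I_k/I_{k-1})$ is a reducing pair for $B_{k-1}$, and $B_k\in\cC$ by Theorem \ref{reduction}.

The zero module is $3$-cluster tilting for $B_N=0$. We now apply Corollary \ref{step} once for each $k$ with $I_k\neq I_{k-1}$, in decreasing order of $k$.
\end{proof}

\subsection{Algebras whose bricks are rigid}
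There is a second way to find reducing pairs, which does not use Section \ref{torsion}.

\begin{lemma}\label{minimal}
Let $B\in\cC$ be nonzero, and let $L$ be a nonzero module of minimal dimension in $\CM B$. Then $L$ is a brick. If $L$ is rigid, then it is part of a reducing pair.
\end{lemma}
\begin{proof}
By Lemma \ref{kernel} and minimality, every nonzero endomorphism of $L$ is injective. So $L$ is a brick.

Consider the evaluation map $\varepsilon:L^r=L\otimes_K\Hom(L,B)\to B$. Here $r>0$, because $L$ embeds in a free module. The map $\Hom(L,\varepsilon)$ is bijective, so $\Hom(L,\ker\varepsilon)=0$. Suppose that $\ker\varepsilon\neq0$, and let $j$ be minimal such that the restriction of $\varepsilon$ to the first $j$ summands has a nonzero kernel $N$. Then $N\in\CM B$ by Lemma \ref{kernel}, and the projection to the $j$-th summand embeds $N$ in $L$. By minimality $N\cong L$, a contradiction.

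So the image $I$ of $\varepsilon$ is isomorphic to $L^r$. It is the trace of $L$ in $B$, hence a two-sided ideal, and $\Hom(L,I)=\Hom(L,B)$. If $L$ is rigid, then $\Ext^1(L,I)=0$, and therefore $\Hom(L,B/I)=0$.
\end{proof}

\begin{theorem}\label{bricks}
Let $B\in\cC$. If every brick over $B$ is rigid, then $\CM B$ has a $3$-cluster tilting module.
\end{theorem}
\begin{proof}
We use induction on $\dim B$, the case $B=0$ being trivial. Lemma \ref{minimal} gives a reducing pair $(L,I)$, and $B/I\in\cC$ by Theorem \ref{reduction}. Every brick over $B/I$ is a brick over $B$, so it is rigid. The result follows from the induction hypothesis and Corollary \ref{step}.
\end{proof}

\section{Applications}
From now on $K=\mathbb C$.

\subsection{Jacobian algebras}
Let $Q$ be a quiver without loops and $2$-cycles, and let $W$ be a potential on $Q$. It is \emph{nondegenerate} if no sequence of mutations of $(Q,W)$ produces a $2$-cycle. For maximal green sequences of quivers we refer to \cite{DK}.

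\begin{theorem}\label{jacobian}
Let $(Q,W)$ be nondegenerate, with finite-dimensional Jacobian algebra $A$. If $Q$ has a maximal green sequence, then $\CM A$ has a $3$-cluster tilting module. In particular, if $A$ is self-injective, then $\md A$ has a $3$-cluster tilting module.
\end{theorem}
\begin{proof}
The algebra $A$ is $1$-Gorenstein and stably $3$-Calabi--Yau, so by Theorem \ref{green} we only need a rigid green sequence. It is provided by the following result of Nagao \cite{Na}, which rests on \cite{KY}; see also \cite{DK}. The convention for left and right modules does not matter here, by the remark on $A^{op}$ in Section \ref{torsion}.

A maximal green sequence $i_1,\dots,i_N$ determines a chain of torsion classes $0=\cT_0\subset\dots\subset\cT_N=\md A$. In the derived category of the Ginzburg algebra, the heart obtained by tilting $\md A$ at $(\cT_{k-1},\cF_{k-1})$ is equivalent to the category of finite-dimensional modules over the Jacobian algebra of $\mu_{i_{k-1}}\cdots\mu_{i_1}(Q,W)$. The category $\cT_k\cap\cF_{k-1}$ is the extension closure of a module $L_k$ which, up to shift, is the simple object of this heart at the vertex $i_k$.

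So $L_k$ is a brick. The mutated quiver has no loops, so $L_k$ is rigid and its extension closure is $\add L_k$.
\end{proof}

\subsection{Closed surfaces}
Let $S$ be a closed connected oriented surface of genus $g$ with $p$ punctures. To an ideal triangulation of $S$ and a choice of a nonzero scalar at each puncture, Labardini-Fragoso associates a quiver with potential \cite{LF}. If every puncture has valency at least three, the potential is the sum of the $3$-cycles of the triangles and of scalar multiples of the cycles around the punctures. In that case the Jacobian algebra is a weighted surface algebra with all weights equal to one, and it is tame \cite{ES}.

\begin{theorem}\label{surface}
Assume that $g\geq1$ and $p\geq2$, or that $g=0$ and $p\geq6$. For every ideal triangulation of $S$ and every choice of scalars, the Jacobian algebra $A$ is a symmetric algebra with a $3$-cluster tilting module. It has no $d$-cluster tilting module for any other $d\geq2$.
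\end{theorem}
\begin{proof}
Under these assumptions, $A$ is finite-dimensional and symmetric \cite{La}, and the potential is nondegenerate \cite{LF}. By Mills \cite{Mi}, the quiver of any triangulation has a maximal green sequence unless the surface is closed with exactly one puncture. So Theorem \ref{jacobian} applies. The last statement follows from Proposition \ref{onlythree}, as $A$ is not semisimple.
\end{proof}

A $3$-cluster tilting module is a generator and cogenerator whose endomorphism algebra has global dimension at most four \cite{Iy}. Hence these algebras have representation dimension at most four.

Let us explain why these potentials have no cut, assuming that all valencies are at least three. A cut is a set of arrows that meets each cycle of the potential exactly once. Each arrow occurs in exactly one triangle and in exactly one cycle around a puncture. So a cut can exist only if the number $2p+4g-4$ of triangles equals $p$, that is, only for the sphere with four punctures.

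\subsection{Centrally extended preprojective algebras}
Let $Q$ be a quiver of ADE type with double $\bar Q$ and quadratic form $q_Q$. Let $\mu=(\mu_i)$ be a weight such that $\sum_i\mu_i\alpha_i\neq0$ for every root $\alpha$. Etingof and Rains \cite{ER} defined the finite-dimensional graded algebra
\[
A^\mu=\mathbb C\bar Q[z]\Big/\Big(\sum_{a\in Q}[a,a^*]-z\sum_i\mu_ie_i\Big),
\]
where $z$ is central of degree two. The quotient $\Pi=A^\mu/(z)$ is the preprojective algebra of $Q$.

\begin{theorem}\label{central}
If $\mu$ is generic or $\mu=(1,\dots,1)$, then $A^\mu$ has a $3$-cluster tilting module.
\end{theorem}
\begin{proof}
For these weights $A^\mu$ is symmetric \cite{ELR}, and it has a projective bimodule resolution of period four \cite[Section 3.1]{Eu}. So $\Omega^4\cong\mathrm{id}$ on the stable category, and $A^\mu\in\cC$. By Theorem \ref{bricks}, it remains to show that every brick $L$ is rigid.

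The element $z$ is central and nilpotent, so it acts on $L$ by zero, and $L$ is a $\Pi$-module. Let $\alpha$ be its dimension vector. By \cite[Lemma 1]{CB},
\[
\dim\Ext^1_\Pi(L,L)=2-2q_Q(\alpha).
\]
Since $q_Q$ is positive definite, $\alpha$ is a root and $\Ext^1_\Pi(L,L)=0$.

Let $0\to L\to E\to L\to0$ be an extension of $A^\mu$-modules, and let $\epsilon$ be the composite $E\to L\to E$. Each $e_iE$ is free of rank $\alpha_i$ over $\mathbb C[\epsilon]/(\epsilon^2)$, and $A^\mu$ acts linearly over this ring. The endomorphism $z$ of $E$ vanishes on the submodule and on the quotient, so $z=c\epsilon$ with $c\in\mathbb C$. Taking the trace over $\mathbb C[\epsilon]/(\epsilon^2)$ of the defining relation gives
\[
0=c\,\epsilon\sum_i\mu_i\alpha_i.
\]
Hence $c=0$. So $E$ is a $\Pi$-module, and the extension splits.
\end{proof}

\end{document}
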